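# Generalized Tchebyshev triangulations by polynomial division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetyei and Nevo proved that if the $k$-faces of a simplicial complex are subdivided one at a time according to a fixed pattern, then the resulting face numbers do not depend on the order of the subdivisions and are linear in the original face numbers. We prove this in a few lines by showing that the new face enumerator is the remainder of the old one on division by a fixed polynomial. The same description gives a short proof of their real-rootedness theorem, under a weaker hypothesis. It also answers, for $k=2$, their question about Tchebyshev polynomials of the higher kinds.

## 1. Introduction

### The main theorem

All complexes are finite and contain the empty face. We write $f_K(u)=\sum_{\rho\in K}u^{|\rho|}=\sum_n f_{n-1}(K)u^n$.

Fix a triangulation $L$ of a $k$-simplex with vertex set $B$, having no further vertices on the boundary. The boundary faces of $L$ are then the proper subsets of $B$. Let $L^\circ$ be the set of all other faces of $L$.

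To *subdivide* a $k$-face $\sigma$ of a complex, let $\Gamma$ be its link, and replace the closed star $2^\sigma*\Gamma$ by $L_\sigma*\Gamma$. Here $L_\sigma$ is a copy of $L$ with fresh interior vertices, in which $B$ is identified with $\sigma$ by any bijection. A *generalized Tchebyshev triangulation* $K'$ of a complex $K$ is obtained by subdividing each $k$-face of the original complex $K$ once, in any order [HN, Definition 3.1]. Different choices can give non-isomorphic complexes.

If $B\in L$, then $L$ is the undivided simplex and $K'=K$, so there is nothing to prove. We assume $B\notin L$. Every face in $L^\circ$ then contains an interior vertex of $L$.

Call the vertices of $K$ and of $B$ *old*, and all other vertices *new*. A face with $a$ old and $b$ new vertices has *weight* $u^av^b$. For a set $X$ of faces, let $W_X(u,v)$ be the sum of their weights. Put

$$D(u,v)=u^{k+1}-W_{L^\circ}(u,v).$$

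A face in $L^\circ$ has at most $k$ old vertices. So $D$ is monic of degree $k+1$ as a polynomial in $u$ over $\mathbb Z[v]$, and division by $D$ leaves a unique remainder of degree at most $k$ in $u$.

**Theorem 1.** *For every complex $K$ and every generalized Tchebyshev triangulation $K'$ of $K$, the polynomial $W_{K'}(u,v)$ is the remainder of $f_K(u)$ on division by $D(u,v)$. Thus*

$$W_{K'}(u,v)=\sum_{n\ge0}f_{n-1}(K)\,\bigl(u^n \bmod D\bigr).$$

*In particular, $W_{K'}$ and $f_{K'}(u)=W_{K'}(u,u)$ are independent of all choices and depend linearly on the $f$-vector of $K$.*

The last sentence is the main theorem of Hetyei and Nevo, in both its plain and its refined form [HN, Theorems 3.3 and 3.4].

### Previous work

The proof in [HN] has two stages. It first treats a simplex, by induction on the number of vertices. This uses the compatibility of the construction with restriction to subcomplexes, and inclusion–exclusion over all nonempty families of facets of $L$. A second induction then passes to arbitrary complexes. To get a closed formula, the authors use the nerve theorem and the topology of links in $L$ [HN, Propositions 3.7 and 4.1]. That formula involves their "magic polynomial", which is $-D$.

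I know of no other proof of the general theorem. When $L$ is an edge with its midpoint, Hetyei [H1] had treated certain orders of subdivision. He later noted [H2, §1.2] that the $f$-vector statement for this $L$ can also be derived using Stanley's theory of local $h$-vectors. Athanasiadis [A] studies the linear transformation of face numbers under any *uniform* triangulation. There, uniformity is a hypothesis, and here it is what the first stage of [HN] establishes.

### What is new

The remainder formula and its proof (Section 2) are new. The proof needs no reduction to simplices, no inclusion–exclusion and no topology, and it gives the closed formula at once.

The other principal result of [HN], and the one with the longest proof, concerns real roots. We give a short proof of it as well.

**Theorem 2.** *Let $m,e$ be real numbers with $0<e\le 4m$. Let $p_n(x)=x^n$ for $n=0,1,2$, and for $n\ge3$ let*

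$$p_n=3x\,p_{n-1}+\bigl((e-3)x^2-e\bigr)p_{n-2}+\bigl((2m+1-e)x^3+(e-2m)x\bigr)p_{n-3}.\tag{1}$$

*For $n\ge1$, the quotient $p_n(x)/x$ is a polynomial of degree $n-1$ with $n-1$ distinct roots in $(-1,1)$. In particular, every $p_n$ has only real roots.*

Hetyei and Nevo [HN, Theorem 7.1] assume $m\ge1$ and $0<e\le2m+1$, which implies $e\le3m$. They solve the characteristic cubic by Cardano's formula, solve the recurrence by Cramer's rule, and estimate the moduli and arguments of the resulting coefficients.

We keep their plan of counting sign changes of $p_n(x)/x$ along the path of a dominant complex characteristic root. We evaluate only where a power of that root is real, as Tran and Zumba [TZ] do for another recurrence. The new point is that at such places the remainder can be written down by inspection. One elementary inequality then replaces the analysis of the coefficients.

Hetyei and Nevo attach to $L$ generalized Tchebyshev polynomials $T^L_n$ of the first kind and $U^{L,j}_n$ of the $j$th kind, for $2\le j\le k+1$. The definitions are recalled in Section 3.

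**Theorem 3.** *If $k=2$, then all roots of $T^L_n$, $U^{L,2}_n$ and $U^{L,3}_n$ are real and lie in $(-1,1)$. The roots of $U^{L,2}_n$ and $U^{L,3}_n$ are simple.*

The statement for $T_n^L$ is due to Hetyei and Nevo [HN, Theorems 5.4 and 6.3]. For the higher kinds, they ask which $L$ give only real roots, and settle the case $k=1$ [HN, Section 8].

None of the cited results is used in the proofs below.

## 2. Proof of Theorem 1

Consider one step, subdividing a $k$-face $\sigma$ of $K$ whose link in the current complex is $\Gamma$. The step removes the faces $\sigma\cup\rho$ with $\rho\in\Gamma$, which have total weight $u^{k+1}W_\Gamma$. It adds the faces $\tau\cup\rho$ with $\tau\in L_\sigma^\circ$ and $\rho\in\Gamma$, which have total weight $W_{L^\circ}W_\Gamma$. So the step subtracts $D\cdot W_\Gamma$ from the total weight of the complex. Since $W_K=f_K(u)$, we get

$$W_{K'}\equiv f_K(u)\pmod D.$$

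Every face that is ever added contains a new vertex, and every $k$-face of $K$ is removed. So no set of $k+1$ old vertices is a face of $K'$. As $K'$ is closed under taking subsets, each of its faces has at most $k$ old vertices. That is,

$$\deg_u W_{K'}\le k.$$

The two displays say that $W_{K'}$ is the remainder of $f_K(u)$ on division by $D$. Taking remainders is linear, which gives the stated formula. ∎

**Example.** Let $L$ be an edge with its midpoint, so $D=u^2-2uv-v$. Let $K$ consist of two triangles sharing an edge, so $f_K=1+4u+5u^2+2u^3$. Modulo $D$ we have $u^2\equiv v+2uv$ and $u^3\equiv uv+2v^2+4uv^2$. Hence

$$W_{K'}=1+4u+5v+12uv+4v^2+8uv^2,$$

and every order of subdivision gives 9 vertices, 16 edges and 8 triangles.

The rest of the paper concerns Theorems 2 and 3.

## 3. Tchebyshev polynomials as remainders

Put $F_K(x)=f_K\bigl(\frac{x-1}2\bigr)$. Following [HN, Definitions 5.2 and 8.1], let $T^L$ and $U^{L,j}$, for $2\le j\le k+1$, be the linear maps on $\mathbb R[x]$ that satisfy

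$$T^L(F_K)=F_{K'},\qquad U^{L,j}(F_K)=\sum_{\sigma\in K,\ |\sigma|=j-1}F_{\operatorname{link}_{K'}(\sigma)}$$

for all $K$. They are unique because the $F$-polynomials of simplices span $\mathbb R[x]$, and the computation below shows that they exist. The generalized Tchebyshev polynomials are

$$T^L_n=T^L(x^n),\qquad U^{L,j}_n=2^{1-j}(j-1)!\;U^{L,j}(x^{n+j-1}).$$

Change variables by $u=\frac{q-1}2$ and $v=\frac{x-1}2$, and put $\chi(q,x)=2^{k+1}D(u,v)$. This polynomial is monic of degree $k+1$ in $q$. Dividing with respect to $q$, define

$$R_n(q,x)=q^n \bmod \chi.$$

Since $\chi$ has total degree $k+1$, division does not raise total degree. So $R_n$ has total degree at most $n$.

In the new variables, Theorem 1 says that $W_{K'}=F_K(q)\bmod\chi$. Setting $q=x$ turns $W_{K'}$ into $F_{K'}(x)$.

For the links, let $d=j-1$. A face of $K'$ of weight $u^av^b$ contains exactly $\binom ad$ faces of $K$ with $d$ vertices. Therefore

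$$\sum_{\sigma\in K,\ |\sigma|=d}W_{\operatorname{link}_{K'}(\sigma)}=\frac1{d!}\,\partial_u^dW_{K'}=\frac{2^d}{d!}\,\partial_q^dW_{K'}.$$

By linearity,

$$T^L_n(x)=R_n(x,x),\qquad U^{L,j}_n(x)=\bigl(\partial_q^{\,j-1}R_{n+j-1}\bigr)(x,x).\tag{2}$$

**The case $k=2$.** We count faces as in [HN, Section 6]. Let $L$ have $m$ new vertices and $e$ edges of weight $uv$. Clearly $0<e\le3m$. By Euler's formula, $L$ has $3m$ interior edges and $2m+1$ triangles.

Each edge of weight $uv$ lies in two triangles, and each triangle with both old and new vertices contains two such edges. So there are $e$ such triangles. Exactly three of them have weight $u^2v$, one on each boundary edge. Thus

$$W_{L^\circ}=mv+euv+(3m-e)v^2+3u^2v+(e-3)uv^2+(2m+1-e)v^3.$$

This gives $D=(u-v)^3-v(1+v)\bigl(e(u-v)+m(1+2v)\bigr)$, that is,

$$\chi=(q-x)^3+es\,(q-x)+2mxs,\qquad\text{where } s=1-x^2.\tag{3}$$

## 4. Real roots

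Now let $m,e$ be any positive real numbers. Define $\chi$ by (3), and let $R_n=q^n\bmod\chi$ as before. Expanding (3) gives

$$\chi=q^3-3xq^2-\bigl((e-3)x^2-e\bigr)q-\bigl((2m+1-e)x^3+(e-2m)x\bigr),$$

which is the characteristic polynomial of (1). So the $R_n$ satisfy (1). Since $R_n=q^n$ for $n\le2$, it follows that $p_n(x)=R_n(x,x)$. In particular, $\deg p_n\le n$.

At $x=\pm1$ we have $\chi=(q-x)^3$, so

$$R_n(x,x)=x^n\quad\text{and}\quad(\partial_qR_n)(x,x)=nx^{n-1}\qquad(x=\pm1).\tag{4}$$

**Lemma 4.** *Let $N\ge1$. There are points $1=x_0>x_1>\dots>x_N=-1$ with the following property. At each $x=x_\ell$ with $0<\ell<N$,*

$$R_N(q,x)=c\left(1-\delta\,\frac{(q-x)^2-t(q-x)+t^2+es}{3t^2+es}\right)\tag{5}$$

*for some real numbers $c,\delta,t$ with $\operatorname{sgn}c=(-1)^\ell$, $\ 0<\delta<2$ and $\operatorname{sgn}t=\operatorname{sgn}x$.*

*Proof.* For $x\in[-1,1]$, let $t=t(x)$ be the real solution of

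$$t^3+est=2mxs.$$

The left side is strictly increasing in $t$, so the solution is unique and depends continuously on $x$. We have $t(\pm1)=0$, and $\operatorname{sgn}t=\operatorname{sgn}x$ for $|x|<1$. By the choice of $t$,

$$\chi=(q-x+t)\,Q(q),\qquad Q(q)=(q-x)^2-t(q-x)+t^2+es.$$

So the roots of $\chi$ are $r$, $z$ and $\bar z$, where

$$r=x-t,\qquad z=x+\tfrac t2+i\sqrt{\tfrac34t^2+es}.$$

For $|x|<1$ we have $\operatorname{Im}z>0$, so the three roots are distinct, and

$$|z|^2-r^2=3tx+es>0.$$

As $x$ decreases from $1$ to $-1$, the point $z$ moves continuously from $1$ to $-1$ through the open upper half-plane. By the intermediate value theorem, there are points $1=x_0>\dots>x_N=-1$ with $\arg z(x_\ell)=\ell\pi/N$.

Fix $x=x_\ell$ with $0<\ell<N$. Then $c=z^N=\bar z^N$ is real and has sign $(-1)^\ell$. Since $|r|<|z|$, the number $\delta=1-r^N/c$ lies in $(0,2)$. The quadratic polynomial $c\bigl(1-\delta\,Q(q)/Q(r)\bigr)$ agrees with $q^N$ at all three roots of $\chi$, so it is the remainder $R_N$. Finally, $Q(r)=3t^2+es$. ∎

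**Proof of Theorem 2.** We have $p_1=x$, $p_2=x^2$ and $p_3=x(x^2-2ms)$. Hence, by (1), $P_N=p_{N+1}/x$ is a polynomial of degree at most $N$ for every $N\ge0$. The sequence $(P_N)$ also satisfies (1), with

$$P_0=1,\qquad P_1=x,\qquad P_2=x^2-2ms.$$

Let $N\ge1$. It suffices to show that $P_N(x_\ell)$ has sign $(-1)^\ell$ for $0\le\ell\le N$, since $P_N$ then has a root between any two consecutive points $x_\ell$. For $\ell=0$ and $\ell=N$ this follows from (4).

Fix $x=x_\ell$ with $0<\ell<N$. Define a linear functional $\Lambda$ on $\mathbb R[q]$ by $\Lambda(q^n)=P_n(x)$ for all $n\ge0$. The recurrence says that $\Lambda$ vanishes on multiples of $\chi$, so $P_N(x)=\Lambda(R_N)$. The initial values give

$$\Lambda(1)=1,\qquad\Lambda(q-x)=0,\qquad\Lambda\bigl((q-x)^2\bigr)=-2ms.$$

Applying $\Lambda$ to (5) yields

$$P_N(x)=c\left(1-\delta\,\frac{t^2+(e-2m)s}{3t^2+es}\right).$$

Since $e\le4m$, we have $e-2m\le e/2$, so the fraction is at most $1/2$. As $0<\delta<2$, the expression in parentheses is positive. Thus $P_N(x)$ has the sign of $c$, which is $(-1)^\ell$. ∎

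**Proof of Theorem 3.** By (2) and (3), $T_n^L=p_n$ with $0<e\le3m$, so Theorem 2 applies. By (2), each $U^{L,j}_n$ has degree at most $n$. It therefore suffices to show that it is nonzero and has $n$ distinct roots in $(-1,1)$.

For $j=3$, take $N=n+2$ in Lemma 4. By (2) and (5), the value of $U^{L,3}_n$ at $x_\ell$ is $-2c\delta/(3t^2+es)$ for $1\le\ell\le n+1$. These $n+1$ values are nonzero and alternate in sign, which gives $n$ roots.

For $j=2$, take $N=n+1$. By (2) and (5), the value of $U^{L,2}_n$ at $x_\ell$ is $c\delta t/(3t^2+es)$ for $0<\ell<N$. Together with (4), this gives

$$\operatorname{sgn}U^{L,2}_n(x_\ell)=(-1)^\ell\operatorname{sgn}x_\ell\qquad(0\le\ell\le N).$$

Consider the $n+1$ intervals $[x_\ell,x_{\ell-1}]$. Each one that does not contain $0$ has a root in its interior. Either exactly one interval contains $0$, or exactly two do. In the second case $0$ is one of the $x_\ell$, and so is itself a root. In both cases we obtain $n$ distinct roots in $(-1,1)$. ∎

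**Remark.** Theorem 2 needs some bound on $e/m$. Indeed, $p_5=x\,(x^4-20m\,x^2s+2me\,s^2)$, and the second factor has no real root when $e>50m$. We do not claim that the constant $4$ is optimal.

## References

[A] C. A. Athanasiadis, *Face numbers of uniform triangulations of simplicial complexes*, arXiv:2003.13372.

[H1] G. Hetyei, *Tchebyshev triangulations of stable simplicial complexes*, J. Combin. Theory Ser. A 115 (2008), 569–592.

[H2] G. Hetyei, *The type B permutohedron and the poset of intervals as a Tchebyshev transform*, arXiv:2007.07362.

[HN] G. Hetyei and E. Nevo, *Generalized Tchebyshev triangulations*, J. Combin. Theory Ser. A 137 (2016), 88–125; arXiv:1406.1917. Statement numbers refer to the arXiv version.

[TZ] K. Tran and A. Zumba, *Zeros of polynomials with four-term recurrence*, Involve 11 (2018), 501–518; arXiv:1701.07814.
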